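\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbI}{\mathbb I}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\fra}{\mathfrak a}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\ev}{\mathrm{ev}}
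\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\Norm}{\mathrm N}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Darmon's formula over totally real fields]{Darmon's refined class number formula over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darmon's refined class number formula is a congruence for theta elements made from cyclotomic units. We construct theta elements over an arbitrary totally real field, with values in a tensor power of $\bbF_\ell^\times$, and prove the odd part of Darmon's formula for them, with the exact class number and an explicit regulator. No case of Stark's conjecture is assumed. The elements come from partial Frobenius maps on a torus in characteristic $\ell$. They satisfy the Euler system relations, congruences of Mazur--Rubin--Sano type and a base change congruence. Over $\bbQ$ they are the reductions of cyclotomic units.
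\end{abstract}

\maketitle

\section{Introduction}

The leading term of a Dedekind zeta function at zero is essentially a class number times a regulator. Gross (\cite{G}) and Darmon (\cite{D}) found that this formula should have refinements in which logarithms are replaced by reciprocity maps, and derivatives by congruences modulo powers of an augmentation ideal. In Darmon's version the zeta function is replaced by a ``theta element'', which collects the conjugates of a cyclotomic unit in a group ring. Mazur and Rubin proved Darmon's conjecture away from $2$ (\cite{MR1}), and Sano proved a non-explicit analogue for Euler systems of general $p$-adic representations over $\bbQ$ (\cite{S1}). A conjecture for arbitrary base fields, with Rubin--Stark elements in place of cyclotomic units, was made in \cite{MR2} and \cite{S2}. It follows from the equivariant Tamagawa number conjecture (\cite{BKS}).

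The algebraic side of these conjectures is now well understood. Euler systems which come from determinants of Galois cohomology satisfy congruences of Darmon's type (\cite{BS}), and under mild hypotheses these determinants describe all Euler systems of the natural rank (\cite{SK}; see also \cite{BB} and \cite{BBDS}). What is missing, for totally real extensions of a totally real field $k\neq\bbQ$, is the theta element. A basis of the determinant is defined only up to a unit of the group ring, so it cannot see the exact class number. The Rubin--Stark elements are canonical, but in general they are not known to be rational.

In this paper we construct canonical theta elements for every totally real field, in the form which they should take after reduction modulo a prime. Let $n=[k:\bbQ]$, let $\ell$ be a prime which splits in $k$ as $\lambda_1\cdots\lambda_n$, and let $m$ be an odd divisor of $\ell-1$. Let $K/k$ be a totally real abelian extension with group $G$ in which $\ell$ splits completely. Let $S=\{v_0,\ldots,v_s\}$ be a set of finite primes away from $\ell$ which contains the ramified ones. We define
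$$\theta_{K,S}\in \mu_m(\bbF_\ell)^{\otimes n}\otimes\bbZ[G].$$
These elements satisfy the Euler system relations, and for $k=\bbQ$ they are given by the power residue symbols of cyclotomic units. Our main theorem (Theorem \ref{mainthm}) says that
\begin{equation}\label{intro}
\theta_{K,S}\equiv \pm h_S R_{K,S} \pmod{I^{s+1}}.
\end{equation}
Here $I$ is the augmentation ideal and $h_S$ is the $S$-class number of $k$. The regulator $R_{K,S}$ is the determinant, on a basis of the $S$-units, of the power residue symbols at $\lambda_1,\ldots,\lambda_n$ and the reciprocity maps at $v_1,\ldots,v_s$. We also prove the corresponding congruences relative to an intermediate field (Theorem \ref{thmMRS}).

The formula (\ref{intro}) concerns the neighbourhood of the trivial character. To reach other characters, we prove that for $m=p$ a cyclic base change of degree $p$ raises the theta element to its $p$-th power (Theorem \ref{thmcong}). It follows that over any Galois $p$-extension of $\bbQ$ the theta elements detect the vanishing of certain non-trivial eigenspaces of ray class groups (Corollary \ref{corray}).

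We expect $\theta_{K,S}$ to be the regulator modulo $\lambda_1,\ldots,\lambda_n$ of the Rubin--Stark element (Remark \ref{remRS}). We prove this only when $k=\bbQ$ or $K=k$. In particular, we do not prove the conjecture of \cite{MR2} and \cite{S2} itself.

The construction uses the torus $\cO_k\otimes\bbG_m$. The linking of its torsion points with the origin gives a group cohomology class of degree $2n-1$. The unit group has rank only $n-1$, so it has no cycle on which to evaluate this class. In characteristic $\ell$, however, the isogenies attached to the $\lambda_i$ are purely inseparable, so {\it the whole group $\cO_k[1/\ell]^\times$ acts on \'etale cohomology, and its rank is exactly $2n-1$}. The formula (\ref{intro}) comes from computing the Euler class of the action of $k^\times$ at the origin. This class turns out to be the product of the tame symbols at the $\lambda_i$ (Proposition \ref{propeuler}).

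Several of our tools come from earlier work. The use of torsion points to trivialize an Euler class goes back to Sullivan (\cite{Su}), and it underlies the Eisenstein classes of \cite{BKL} and \cite{BCG}. Cocycles attached to algebraic tori in characteristic zero are studied in \cite{SV} and \cite{BHYY}. The expectation that partial Frobenius maps are related to Stark's conjectures belongs to the plectic philosophy of \cite{NS}. The fundamental classes and local cocycles in \S\S\ref{sectheta} and \ref{secpr} follow the treatment of Stickelberger elements by Dasgupta and Spie\ss\ (\cite{DS}; see also \cite{H}). Thus our elements are a counterpart, for totally even characters, of Dasgupta's formula for Gross--Stark units (\cite{Da}, \cite{DK}). Theorem \ref{thmcong} is modelled on a congruence of Ritter and Weiss for $p$-adic $L$-functions (\cite{RW}).

We recall some group cohomology in \S\ref{secalg} and state the results in \S\ref{statement}. The geometry is in \S\ref{sectori}, and the theta elements are defined in \S\ref{sectheta}. The theorems are proved in \S\ref{secpr}.

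\begin{notation}
Throughout, $k$ is a totally real field of degree $n$ with ring of integers $\cO$, and $\ell$ is a prime which splits completely in $k$. The primes above $\ell$ are $\lambda_1,\ldots,\lambda_n$, and their valuations are $\ord_1,\ldots,\ord_n$. We fix an odd divisor $m$ of $\ell-1$ and put
$$\Lambda=\bbZ/m\bbZ,\qquad \mu_m=\mu_m(\bbF_\ell),\qquad W=\mu_m^{\otimes n},\qquad \bbF=\overline{\bbF}_\ell .$$
Thus $W$ is free of rank one over $\Lambda$. All groups act trivially on it. We define
$$\kappa_i:k^\times\longrightarrow\mu_m,\qquad \kappa_i(a)=(\ell^{-\ord_i(a)}a \bmod \lambda_i)^{(\ell-1)/m}.$$
The letter $v$ denotes a finite prime of $k$ not dividing $\ell$. We write $\bbA=\prod'_v k_v$ and $\bbI=\bbA^\times$. The module of locally constant, compactly supported functions from $X$ to $M$ is $C_c(X,M)$, and $1_X$ is a characteristic function.
\end{notation}

\section{Group cohomology}\label{secalg}

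Let $f_i:\Gamma\to M_i$ $(1\le i\le r)$ be homomorphisms of abelian groups. For $\gamma_1,\ldots,\gamma_r\in\Gamma$ we put
$$\det(f_i(\gamma_j))=\sum_{\pi\in\mathfrak S_r}\sgn(\pi)\,f_1(\gamma_{\pi(1)})\otimes\cdots\otimes f_r(\gamma_{\pi(r)}).$$

\begin{lemma}\label{lemgrp}
{\rm(i)} Let $\Gamma$ be an abelian normal subgroup of a group $\cG$. If some element of $\Gamma$ acts as $-1$ on a $\Lambda[\cG]$-module $M$, then $H^\ast(\cG,M)=0$.

{\rm(ii)} The commutator pairing of a central extension identifies $H^2(k^\times,\mu_m)$ with $\Hom(\bigwedge^2k^\times,\mu_m)$. For $f:k^\times\to\bbZ$ and $g:k^\times\to\mu_m$, the class $f\cup g$ corresponds to $(a,b)\mapsto g(b)^{f(a)}g(a)^{-f(b)}$.

{\rm(iii)} If $\gamma_1,\ldots,\gamma_r$ is a basis of a free abelian group $\Gamma$, then the value of $f_1\cup\cdots\cup f_r$ on a generator of $H_r(\Gamma,\bbZ)$ is $\pm\det(f_i(\gamma_j))$.
\end{lemma}

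\begin{proof}
The group $\Gamma$ acts trivially on $H^\ast(\Gamma,M)$, so this cohomology is killed by $2$ and vanishes. The Hochschild--Serre spectral sequence gives (i). Since $k^\times$ is the product of $\{\pm1\}$ and a free abelian group, (ii) follows from the universal coefficient theorem. The assertion (iii) describes the cohomology ring of a torus.
\end{proof}

We shall also use the following facts. Cap product with the class of an extension $0\to P'\to P\to\bbZ\to0$ is, up to sign, the connecting homomorphism in homology. On $\Lambda$-modules with trivial action of $-1\in k^\times$, the groups $k^\times$ and $k^\times/\{\pm1\}$ have the same homology.

\section{The statement of the main theorem}\label{statement}

We call a pair $(K,S)$ {\it admissible} if
\begin{itemize}
\item $K/k$ is a finite abelian extension, $K$ is totally real, and $\ell$ splits completely in $K$;
\item $S$ is a non-empty finite set of primes $v\nmid\ell$ which contains those ramified in $K/k$.
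\end{itemize}
Put $G=\Gal(K/k)$, and let $I$ be the augmentation ideal of $\Lambda[G]$. Let $\rho=\prod_v\rho_v:\bbI\to G$ be the Artin map, normalized so that a uniformizer at an unramified prime $v$ goes to the arithmetic Frobenius $\Fr_v$. The places above $\ell$ and $\infty$ split in $K$, so $\rho$ is trivial on $k^\times$.

Write $S=\{v_0,\ldots,v_s\}$, and put $h_S=|\Pic(\cO_S)|$, where $\cO_S$ is the ring of $S$-integers.

\begin{definition}
Let $u_1,\ldots,u_{n+s}$ be a basis of $\cO_S^\times/\{\pm1\}$. We define
$$R_{K,S}\in W\otimes I^s/I^{s+1}$$
to be the image of $\det(f_i(u_j))$, where $f_1,\ldots,f_{n+s}$ are $\kappa_1,\ldots,\kappa_n$ followed by the homomorphisms $\rho_{v_j}-1:k^\times\to I/I^2$ $(1\le j\le s)$.
\end{definition}

In Definition \ref{deftheta} we attach to each admissible pair an element
$$\theta_{K,S}\in W\otimes\Lambda[G].$$
The only choices involved are an orientation and a compatible system of roots of unity in $\bbF$. Changing them multiplies $\theta_{K,S}$ by an element of $\pm G$.

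\begin{theorem}\label{mainthm}
Let $(K,S)$ be admissible.
\begin{itemize}
\item[(i)] If $(L,S)$ is admissible and $K\subset L$, then $\theta_{L,S}$ maps to $\theta_{K,S}$. If $v\notin S$, then
$$\theta_{K,S\cup\{v\}}=(1-\Fr_v^{-1})\theta_{K,S}.$$
\item[(ii)] Suppose $k=\bbQ$. Take $N>2$ with set of prime divisors $S$ and with $K\subset\bbQ(\zeta_N)$, and put $c=\Norm_{\bbQ(\zeta_N)/K}(1-\zeta_N)$. Then
$$\theta_{K,S}=\pm\sum_{\sigma\in G}\kappa(\sigma c)\otimes\sigma^{-1},$$
where $\kappa$ is the $m$-th power residue symbol at a prime of $K$ above $\ell$.
\item[(iii)] We have $\theta_{K,S}\in W\otimes I^s$ and
$$\theta_{K,S}=\pm h_SR_{K,S}\quad\text{in }W\otimes I^s/I^{s+1},$$
with a sign which does not depend on $K$.
\end{itemize}
\end{theorem}

Next we state the relative version. Let $V\subsetneq S$ be a set of $t$ primes which split completely in $K$. If $(L,S)$ is admissible and $K\subset L$, let $I_{L/K}$ be the kernel of $\Lambda[\Gal(L/k)]\to\Lambda[G]$. On $(\bigotimes_{v\in V}k_v^\times)\otimes\Lambda[G]$ we have two maps
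\begin{align*}
\ord_V&:(\otimes_va_v)\otimes\sigma\mapsto \sigma\prod_{v\in V}\ord_v(a_v)\in\Lambda[G],\\
\rec_V&:(\otimes_va_v)\otimes\sigma\mapsto \tilde\sigma\prod_{v\in V}(\rho_{L,v}(a_v)-1)\in I_{L/K}^t/I_{L/K}^{t+1}.
\end{align*}
Here $\tilde\sigma$ is a lift of $\sigma$, and $\rho_L$ is the Artin map for $L$.

\begin{theorem}\label{thmMRS}
There is a canonical element $\theta^V_{K,S}\in W\otimes(\bigotimes_{v\in V}k_v^\times)\otimes\Lambda[G]$ such that
$$\ord_V(\theta^V_{K,S})=\theta_{K,S\setminus V}$$
and such that, for every $L$ as above, $\theta_{L,S}\in W\otimes I_{L/K}^t$ and
$$\theta_{L,S}=\rec_V(\theta^V_{K,S})\quad\text{in }W\otimes I_{L/K}^t/I_{L/K}^{t+1}.$$
\end{theorem}

When $m$ is a prime $p$, we write $(\sum_\sigma w_\sigma\otimes\sigma)^p=\sum_\sigma w_\sigma^{\otimes p}\otimes\sigma^p$. After choosing an isomorphism $\mu_p\simeq\bbF_p$, this is the usual $p$-th power in the group ring.

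\begin{theorem}\label{thmcong}
Suppose that $m=p$ is prime and that $k$ is a cyclic extension of degree $p$ of a field $k'$. Let $(K',S')$ be an admissible pair for $k'$ such that $S'$ contains the primes ramified in $k/k'$. Put $K=kK'$, let $S$ be the set of primes of $k$ above $S'$, and regard $G$ as a subgroup of $\Gal(K'/k')$. Then
$$\theta_{K,S}=\pm(\theta_{K',S'})^p.$$
\end{theorem}

We give two consequences. The first shows that our elements are non-trivial for every $k$.

\begin{corollary}
Fix $k$ and a finite prime $v$ of $k$. There is an integer $D\neq0$ such that, for every odd $m$, the element $\theta_{k,\{v\}}$ generates $DW$ for a set of primes $\ell$ of positive density.
\end{corollary}

\begin{proof}
Let $\tilde k\subset\bbR$ be the Galois closure of $k$, and let $\sigma_1,\ldots,\sigma_n:k\to\tilde k$ be the embeddings. Put $\Xi=\cO_{\tilde k}[1/q]^\times$, where $q$ is the rational prime below $v$. The function $f\mapsto\det(f(\sigma_iu_j))$ is a polynomial on $\Hom(\Xi,\bbR)$, and it is non-zero at $f=\log|\cdot|$. So it takes a value $D_0\ne0$ at some $f\in\Hom(\Xi,\bbZ)$.

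Complex conjugation inverts $\zeta_m$, so Lemma \ref{lemgrp} (i) shows that $\Xi/\Xi^m$ injects into $\tilde k(\zeta_m)^\times\otimes\Lambda$. By Kummer theory and Chebotarev's theorem, a positive density of primes $\ell$ split completely in $\tilde k(\zeta_m)$ and lie below a prime at which the power residue symbol on $\Xi$ is $\zeta_m^{f}$. For such $\ell$, the regulator $R_{k,\{v\}}$ generates $D_0W$. By Theorem \ref{mainthm} (iii) we can take $D=h_{\{v\}}D_0$.
\end{proof}

Let $\Cl_\ell(K)$ be the ray class group of $K$ modulo $\ell$.

\begin{corollary}\label{corray}
Let $m=p$ be prime, and let $k/\bbQ$ be a Galois $p$-extension. Let $F$ be a real abelian field of degree prime to $p$ in which $\ell$ splits completely, and put $K=kF$. Let $S'$ be a non-empty finite set of rational primes, different from $\ell$, which contains those ramified in $K$, and let $S$ be the set of primes of $k$ above $S'$. Let $\psi:G=\Gal(F/\bbQ)\to\overline{\bbF}_p^\times$ be a character which is non-trivial on the decomposition group of each prime in $S'$. Then
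$$\psi(\theta_{K,S})\neq0\iff(\Cl_\ell(K)\otimes\overline{\bbF}_p)^\psi=0.$$
\end{corollary}

\begin{proof}
Applying Theorem \ref{thmcong} repeatedly, we get $\theta_{K,S}=\pm(\theta_{F,S'})^n$. By Theorem \ref{mainthm} (ii), $\psi(\theta_{F,S'})$ is non-zero if and only if the $\psi$-component of $c$ has non-zero image under the map of lines
$$(\cO_F^\times\otimes\overline{\bbF}_p)^\psi\longrightarrow((\cO_F/\ell)^\times\otimes\overline{\bbF}_p)^\psi.$$
The Euler factors of $\psi$ at $S'$ are non-zero, so $c$ generates the $\psi$-part of the cyclotomic units. Its index in the $\psi$-part of the units is the order of the $\psi$-part of the class group of $F$, by Gras's conjecture, which is proved in \cite{MW}. The exact sequence
$$\cO_F^\times\to(\cO_F/\ell)^\times\to\Cl_\ell(F)\to\Pic(\cO_F)\to0$$
now gives the assertion for $k=\bbQ$.

For $E=\bbQ$ or $k$, let $\Sel(E)\subset H^1(E,\overline{\bbF}_p(\psi))$ be the group of classes unramified outside $\ell$. It is dual to $(\Cl_\ell(EF)\otimes\overline{\bbF}_p)^\psi$. The module $\overline{\bbF}_p(\psi)$ has no invariants over $k$, nor over $k_v$ for $v\in S$. Hence the unramified local classes at these primes are zero, and inflation-restriction gives $\Sel(\bbQ)=\Sel(k)^{\Gal(k/\bbQ)}$. Since $\Gal(k/\bbQ)$ is a $p$-group, $\Sel(k)$ vanishes if and only if $\Sel(\bbQ)$ does.
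\end{proof}

\begin{remark}\label{remRS}
Choose a prime of $K$ above each $\lambda_i$, with power residue symbol $\tilde\kappa_i$. For an $S$-unit $u$ of $K$, put $\Phi_i(u)=\sum_\sigma\tilde\kappa_i(\sigma u)\otimes\sigma^{-1}$. Let $\varepsilon_{K,S}$ be the Rubin--Stark element of rank $n$ attached to the real places, without smoothing. If Rubin's conjecture (\cite{R}) holds, then $(\Phi_1\wedge\cdots\wedge\Phi_n)(2\varepsilon_{K,S})$ is defined in $W\otimes\Lambda[G]$, and we expect it to equal $\theta_{K,S}$ up to $\pm G$. For $k=\bbQ$ this is Theorem \ref{mainthm} (ii). For $K=k$ it follows from Theorem \ref{mainthm} (iii) and the class number formula. The general case remains open.
\end{remark}

\section{Tori in characteristic $\ell$}\label{sectori}

Put $\cS=C_c(\bbA,\Lambda)$, and define $\cS_0$ by the exact sequence
\begin{equation}\label{eqS}
0\longrightarrow\cS_0\longrightarrow\cS\xrightarrow{\ \varphi\mapsto\varphi(0)\ }\Lambda\longrightarrow0 .
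\end{equation}
The group $\cG=k^\times\rtimes\mathrm{Aut}(k)$ acts by $(\gamma\varphi)(x)=\varphi(\gamma^{-1}x)$. In this section we construct a morphism $\cS_0\to W[2n-1]$ in the derived category of $\Lambda[\cG]$-modules, and prove three properties of it.

We need functorial cochains. Fix an algebraically closed field $\Omega\supset\bbF$, large enough to contain the residue fields of all the schemes below. For an $\bbF$-scheme $X$, let $C(X)$ be the complex of global sections of the Godement resolution of the constant \'etale sheaf $W$, formed with the points $X(\Omega)$. It is contravariant in $X$. If a group acts on $X$, then $C(X)$ represents $R\Gamma(X,W)$ in the derived category of modules over that group. For a subscheme $U\subset X$ we put
$$C(X,U)=\Cone(C(X)\to C(U))[-1].$$

For a fractional ideal $\fra$ of $\cO$, let $T_\fra=\fra\otimes_\bbZ\bbG_m$ be the torus over $\bbF$ with cocharacter lattice $\fra$. An inclusion $\fra'\subset\fra$ gives an isogeny $\pi:T_{\fra'}\to T_\fra$. Fix an isomorphism $\bbQ/\bbZ[1/\ell]\simeq\bbF^\times$, and let $\zeta_N$ be the image of $1/N$. Then
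$$T_\fra(\bbF)=k/\fra[1/\ell],\qquad\varprojlim_\fra T_\fra(\bbF)=\bbA .$$

Consider triples $(\fra,\Sigma,Z)$, where $\Sigma$ is a complete rational fan in $k\otimes\bbR$ and $Z$ is a finite subset of $T_\fra(\bbF)\setminus\{1\}$. Let $X\supset T_\fra$ be the proper toric variety defined by $\fra$ and $\Sigma$, and let $\partial X=X\setminus T_\fra$. We write $(\fra',\Sigma',Z')\ge(\fra,\Sigma,Z)$ if
$$\fra'\subset\fra,\qquad \Sigma'\text{ refines }\Sigma,\qquad Z'\cup\{1\}\supset\pi^{-1}(Z\cup\{1\}).$$
In this case $\pi$ extends to a map $X'\to X$ which sends $\partial X'$ to $\partial X$. The triples form a directed set, and $\cG$ acts on the whole system. So we obtain complexes of $\Lambda[\cG]$-modules
$$B_0=\varinjlim C(X,X\setminus Z),\quad B=\varinjlim C(X,X\setminus(Z\cup\{1\})),\quad A=\varinjlim C(X,\partial X),$$
with natural maps $B_0\to B\to A$.

\begin{lemma}\label{lemcoh}
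{\rm(i)} The map $B_0\to B$ is identified in the derived category with the inclusion $\cS_0[-2n]\to\cS[-2n]$.

{\rm(ii)} The cohomology of $A$ is concentrated in degree $n$, where it is free of rank one over $\Lambda$. An element $\gamma\in k^\times$ acts on it by the sign of $\Norm_{k/\bbQ}(\gamma)$.
\end{lemma}

\begin{proof}
(i) By purity, $C(X,X\setminus Z)$ has cohomology only in degree $2n$, and there it is free on the cycle classes of the points of $Z$. The same holds for $Z\cup\{1\}$. The pullback of a point under $\pi$ is the sum of its preimages, multiplied by the inseparable degree. This degree is a power of $\ell$, so it equals $1$ in $\Lambda$. Hence the transition maps are the usual pullbacks of functions.

(ii) The cohomology of $A$ is $\varinjlim H^\ast_c(T_\fra,W)$. For $d>0$, the $d$-th power map acts as $1$ on $H^1_c(\bbG_m,\Lambda)$ and as $d$ on $H^2_c(\bbG_m,\Lambda)$. So pullback from $T_\fra$ to $T_{m\fra}$ kills all degrees except $n$. By Poincar\'e duality, $\mathrm{GL}_n(\bbZ)$ acts on $H^n_c(\bbG_m^n,\Lambda)$ through the determinant. The Smith normal form then shows that an arbitrary isogeny of $\bbG_m^n$ acts by the sign of its determinant. The assertion follows on choosing equally oriented bases of all the ideals $\fra$.
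\end{proof}

Put $Q=\Cone(B_0\to A)$, and let $b:Q\to B_0[1]$ be the natural map. Let $\pt=\Spec\bbF$. The origin of $T_\fra$ gives compatible maps of pairs $(\pt,\pt)\to(X,X\setminus Z)$ and $(\pt,\emptyset)\to(X,\partial X)$. They induce
$$\ev:Q\longrightarrow\Cone(C(\pt,\pt)\to C(\pt))\simeq W.$$
The field $k$ has elements of negative norm. So Lemma \ref{lemcoh} (ii) and Lemma \ref{lemgrp} (i) give
\begin{equation}\label{eqvanish}
R\Hom_{\Lambda[\cG]}(A,W)=0 .
\end{equation}
Hence $\ev$ factors uniquely through $b$.

\begin{definition}
We define $\Eis:\cS_0\to W[2n-1]$ to be the shift of the unique morphism $B_0[1]\to W$ whose composite with $b$ is $\ev$.
\end{definition}

Since $\cS_0$ is flat over $\Lambda$, for every $\Lambda$-module $M$ we obtain a map, natural in $M$,
$$\Eis:H_{2n-1}(k^\times,\cS_0\otimes M)\longrightarrow W\otimes M.$$
If $\varphi\in\cS_0$ is fixed by a subgroup $\Gamma\subset\cG$, we also obtain a class $\Eis(\varphi)\in H^{2n-1}(\Gamma,W)$.

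\begin{proposition}\label{propeuler}
Let $\partial:\Lambda\to\cS_0[1]$ be the connecting morphism of (\ref{eqS}). Then
$$\Eis\circ\partial=\pm(\ord_1\cup\kappa_1)\cup\cdots\cup(\ord_n\cup\kappa_n)\quad\text{in }H^{2n}(k^\times,W).$$
\end{proposition}

\begin{proof}
\textbf{Step 1.} We reduce to a computation at the origin.

Let $Y_\fra$ be the spectrum of the completed local ring of $T_\fra$ at $1$, and put $Y=\varprojlim Y_\fra$. Let $y$ be the closed point of $Y$. The decomposition $\cO\otimes\bbZ_\ell=\prod_i\cO_{\lambda_i}=\bbZ_\ell^n$ identifies the formal group of $T_\cO$ with $\widehat{\bbG}_m^n$. Let $1+t_1,\ldots,1+t_n$ be the coordinates. Then $Y$ is the spectrum of the perfection of $\bbF[[t_1,\ldots,t_n]]$. If $\gamma\in k^\times$ has image $\ell^au$ in $k_{\lambda_i}=\bbQ_\ell$, with $u\in\bbZ_\ell^\times$, then $\gamma$ acts $\bbF$-linearly by
\begin{equation}\label{eqaction}
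\gamma^\ast t_i=((1+t_i)^u-1)^{\ell^a}=\bar u\,t_i^{\ell^a}\cdot(\text{a principal unit}),
\end{equation}
where $\bar u\in\bbF_\ell^\times$ is the residue of $u$.

The map $Y\to Y_\cO$ is a universal homeomorphism. So purity for regular schemes (\cite{F}) gives $R\Gamma_y(Y,W)=\Lambda[-2n]$, compatibly with the cycle classes used in Lemma \ref{lemcoh}. Let $e\in H^{2n}(k^\times,W)$ be the class of the morphism
$$\Lambda[-2n]=R\Gamma_y(Y,W)\longrightarrow R\Gamma(y,W)=W.$$

The map $B\to A$ induces $\Lambda[-2n]\simeq\Cone(B_0\to B)\to Q$. Its composite with $b$ is a shift of $\pm\partial$. Its composite with $\ev$ factors through the quasi-isomorphism
$$\Cone(B_0\to B)\longrightarrow\Cone(C(Y,Y)\to C(Y,Y\setminus y))\simeq R\Gamma_y(Y,W),$$
and so equals $e$. Hence $\Eis\circ\partial=\pm e$.

\textbf{Step 2.} We factor $e$.

The divisor $D_i=\{t_i=0\}$ is stable under $k^\times$, and $R\Gamma_{D_i}(Y,\mu_m)=\Lambda[-2]$ by purity. The generator is the boundary of the Kummer class of $t_i$. It is fixed by $k^\times$, by (\ref{eqaction}) and the congruence $\ell\equiv1\pmod m$. There is no cohomology in lower degrees, so it lifts uniquely to equivariant cohomology with supports in $D_i$. In the same way, the class of $y$ has a unique equivariant lift, which must be the cup product of the lifts for $D_1,\ldots,D_n$. Restricting to $y$, we get $e=e_1\cup\cdots\cup e_n$, where $e_i\in H^2(k^\times,\mu_m)$ is the class of the first arrow in the triangle
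$$\Lambda[-2]=R\Gamma_{D_i}(Y,\mu_m)\longrightarrow R\Gamma(Y,\mu_m)=\mu_m\longrightarrow R\Gamma(Y\setminus D_i,\mu_m).$$

\textbf{Step 3.} We compute $e_i$.

The triangle above is the truncation triangle of $R\Gamma(Y\setminus D_i,\mu_m)$. So $\pm e_i$ is the transgression of the Kummer class of $t_i$. That is, it is the class of the central extension of $k^\times$ by $\mu_m$ formed by the lifts of the action to the torsor $x^m=t_i$ over $Y\setminus D_i$.

By (\ref{eqaction}), the lifts of $\gamma$ are
$$x\mapsto\alpha\, x^{\ell^a}\cdot(\text{a principal unit}),\qquad\alpha\in\bbF,\quad\alpha^m=\bar u .$$
Take a second element $\gamma'$, with data $a'$ and $\alpha'$. The two composites of the lifts have leading coefficients $\alpha'\alpha^{\ell^{a'}}$ and $\alpha(\alpha')^{\ell^a}$. We have $\alpha^{\ell-1}=\kappa_i(\gamma)\in\bbF_\ell$, and hence $\alpha^{\ell^{a'}}=\alpha\,\kappa_i(\gamma)^{a'}$. So the ratio of the two composites is $\kappa_i(\gamma)^{a'}\kappa_i(\gamma')^{-a}$. Lemma \ref{lemgrp} (ii) now gives $e_i=\pm\ord_i\cup\kappa_i$.
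\end{proof}

\begin{proposition}\label{propQ}
Let $k=\bbQ$ and $\Gamma=\pm\ell^\bbZ$. Let $N>2$ be prime to $\ell$, let $\Psi\subset(\bbZ/N\bbZ)^\times$ be stable under $\Gamma$, and let $\varphi\in\cS_0$ be the characteristic function of the preimage of $\Psi$ in $\prod_{q\ne\ell}\bbZ_q$. Then, up to a universal sign, $\Eis(\varphi)\in\Hom(\Gamma,\mu_m)$ sends $\ell$ to
$$\Big(\prod_{a\in\Psi}(1-\zeta_N^a)\Big)^{(\ell-1)/m}.$$
\end{proposition}

\begin{proof}
We have $Q\simeq\varinjlim C(X\setminus Z,\partial X)$. Under this identification $\ev$ is restriction to the origin, and $b$ is the residue map up to sign.

Put $f(z)=\prod_{a\in\Psi}(1-\zeta_N^az)$ and $g=|\Psi|$. Then $f\in\bbF_\ell[z]$ and $z^gf(1/z)=f(z)$. Take $\fra=mN\bbZ$, and let $w$ be the coordinate on $T_\fra=\bbG_m\subset\bbP^1$. The function $\varphi$ corresponds to the divisor $Z$ of zeros of $f(w^m)$. The equation $x^m=f(w^m)$ defines a $\mu_m$-torsor on $\bbP^1\setminus Z$ with residue $Z$. It is trivialized by $x=1$ at $0$ and by $x/w^g=1$ at $\infty$.

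The group $\Gamma$ acts on the perfection of this torsor by
$$\ell:(w,x)\mapsto(w^\ell,x^\ell),\qquad -1:(w,x)\mapsto(w^{-1},x/w^g),$$
and it preserves the trivializations. The perfection of $\bbP^1$ is the limit over the ideals $\ell^j\fra$. So we obtain a class in $H^1(\Gamma,Q)$ with residue $\pm\varphi$, and $\pm\Eis(\varphi)$ is its restriction to $w=1$. On that fibre, $\ell$ acts as multiplication by $x^{\ell-1}=f(1)^{(\ell-1)/m}$.
\end{proof}

For the last property, suppose that $m=p$ is prime and that $H=\Gal(k/k')$ has order $p$. We mark the objects attached to $k'$ with a prime, so that $n=pn'$. The module $\mu_p^{\otimes(p-1)}$ is canonically $\bbF_p$, and this identifies $W'$ with $W$ by $w\mapsto w^{\otimes p}$. Let $\beta\in H^{2(p-1)}(H,\bbF_p)$ be the $(p-1)$-st power of any generator of $H^2(H,\bbF_p)$.

\begin{proposition}\label{propfix}
Let $\Gamma'\subset k'^\times$ be free abelian of rank $2n'-1$, and let $\varphi\in\cS_0$ be fixed by $\Gamma'\times H$. Then
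$$\Eis(\varphi)=\pm\Eis'(\varphi|_{\bbA'})\times\beta^{n'}\quad\text{in }H^{2n-1}(\Gamma'\times H,W),$$
with a sign which does not depend on $\varphi$.
\end{proposition}

\begin{proof}
The torus $T_{\fra\cap k'}$ is a closed subgroup of $T_\fra$. Intersecting $\Sigma$ with $k'\otimes\bbR$, and $Z$ with this subtorus, we attach a triple for $k'$ to each triple for $k$. Restriction gives maps $\iota^\ast:B_0\to B_0'$ and $\iota^\ast:Q\to Q'$. They are equivariant for $k'^\times\times H$, and they commute with $b$ and $\ev$. Since $p$ is odd, an element of $k'$ of negative norm also has negative norm in $k$. So (\ref{eqvanish}) holds for $k'^\times\times H$ as well, and by uniqueness $\Eis=\Eis'\circ\iota^\ast$ over this group.

Put $d=n-n'$. By Lemma \ref{lemcoh} (i),
$$\iota^\ast\varphi\in H^{2d}(\Gamma'\times H,\cS_0')=\bigoplus_jH^j(\Gamma',\cS_0')\otimes H^{2d-j}(H,\bbF_p).$$
The morphism $\Eis'$ kills the terms with $j>0$, because $\Gamma'$ has cohomological dimension $2n'-1$. The term with $j=0$ can be computed after restriction to $H$, on a single $H$-stable triple.

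Only the points $z$ of $T_{\fra\cap k'}$ contribute. Since $\ell\neq p$, we can choose local parameters of $T_\fra$ at $z$ which are eigenfunctions for $H$. Each character of $H$ occurs $n'$ times. The equivariant class of $z$ is the product of the classes of the divisors of these parameters. The invariant parameters restrict to local parameters of the subtorus. The others vanish on it, and they contribute the first Chern classes of their characters. The product of these Chern classes is $((p-1)!\,\beta)^{n'}=\pm\beta^{n'}$. So the term with $j=0$ is $\pm\varphi|_{\bbA'}\otimes\beta^{n'}$.
\end{proof}

\section{Theta elements}\label{sectheta}

For a finite set $V$ of primes $v\nmid\ell$, let $J^V$ be the group of fractional ideals of $\cO_V[1/\ell]$, and put $\Gamma_V=\cO_V[1/\ell]^\times/\{\pm1\}$. The group $\Gamma_V$ is free of rank $r_V=2n-1+|V|$. We write $J=J^\emptyset$. By Shapiro's lemma,
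$$H_j(k^\times/\{\pm1\},\bbZ[J^V])=\bbZ[\Pic(\cO_V[1/\ell])]\otimes H_j(\Gamma_V,\bbZ).$$
This vanishes for $j>r_V$. For $j=r_V$, the part fixed by translation by $J$ is infinite cyclic. Its generators are the products of the sum of all ideal classes with a generator of $H_{r_V}(\Gamma_V,\bbZ)$. We call them the {\it fundamental classes} for $V$. We fix a fundamental class $\omega$ for $V=\emptyset$.

Put $P_v=\bbZ[k_v^\times/\cO_v^\times]$, and regard it as the module of $\cO_v^\times$-invariant functions in $C_c(k_v^\times,\bbZ)$. Then $\bbZ[J]=(\bigotimes_{v\in V}P_v)\otimes\bbZ[J^V]$. We have a $1$-cocycle
$$c_v:k_v^\times\longrightarrow P_v,\qquad c_v(a)=1_{a\cO_v}-1_{\cO_v}.$$
All cup products over $V$ are taken in a fixed order.

\begin{lemma}\label{lemfund}
There is a fundamental class $\omega_V$ for $V$ such that $(\bigcup_{v\in V}c_v)\cap\omega_V=\omega$.
\end{lemma}

\begin{proof}
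The cocycle $c_v$ represents the extension
$$0\to P_v\to C_c(k_v,\bbZ)^{\cO_v^\times}\to\bbZ\to0 .$$
The middle term is free over $P_v$ on $1_{\cO_v}$. If $v\notin V$, tensoring with $\bbZ[J^{V\cup\{v\}}]$ gives
$$0\longrightarrow\bbZ[J^V]\xrightarrow{\ 1-[v]\ }\bbZ[J^V]\longrightarrow\bbZ[J^{V\cup\{v\}}]\longrightarrow0 .$$
So cap product with $c_v$ identifies $H_{r_V+1}(k^\times/\{\pm1\},\bbZ[J^{V\cup\{v\}}])$ with the part of $H_{r_V}(k^\times/\{\pm1\},\bbZ[J^V])$ fixed by $[v]$. This map commutes with $J$, so it matches the fundamental classes. The lemma follows by induction.
\end{proof}

From now on we reduce $\omega_V$ modulo $m$ and regard it as an element of $H_{r_V}(k^\times,\Lambda[J^V])$.

Let $(K,S)$ be admissible. We let $k_v^\times$ act on $C_c(k_v,\Lambda[G])$ by the twisted rule
$$(a\varphi)(x)=\rho_v(a)\varphi(x/a).$$
Then we have equivariant maps $\delta_v:P_v\to C_c(k_v,\Lambda[G])$ given by
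$$\delta_v(1_{a\cO_v^\times})=\begin{cases}\rho_v\cdot1_{a\cO_v^\times}&\text{if }v\in S,\\ \rho_v(a)1_{a\cO_v}&\text{if }v\notin S.\end{cases}$$
The twists cancel on $k^\times$, because $\rho(k^\times)=1$. Since $S$ is non-empty, the tensor product of all the $\delta_v$ is a $k^\times$-equivariant map
$$\Delta_{K,S}:\Lambda[J]\longrightarrow\cS_0\otimes\Lambda[G].$$

\begin{definition}\label{deftheta}
We define $\theta_{K,S}=\Eis((\Delta_{K,S})_\ast\omega)\in W\otimes\Lambda[G]$.
\end{definition}

Another choice of roots of unity rescales $\bbA$ by some $a\in\prod_{q\neq\ell}\bbZ_q^\times$, and this multiplies $\theta_{K,S}$ by $\rho(a)^{\pm1}$.

We shall use the following expression for $\theta_{K,S}$. Write $\bbA=k_V\times\bbA^V$, where $k_V=\prod_{v\in V}k_v$. Let
$$\xi_V\in H_{r_V}(k^\times,C_c(\bbA^V,\Lambda[G]))$$
be the image of $\omega_V$ under $\bigotimes_{v\notin V}\delta_v$, and put $z_v=\delta_v\circ c_v$. By Lemma \ref{lemfund},
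\begin{equation}\label{eqtheta}
\theta_{K,S}=\Eis\Big(\big(\textstyle\bigcup_{v\in V}z_v\big)\cap\xi_V\Big).
\end{equation}

For a locally constant homomorphism $f:k_v^\times\to M$, put
$$z_f(a)(x)=f(x/a)1_{a\cO_v}(x)-f(x)1_{\cO_v}(x)\qquad(a,x\in k_v^\times).$$
This equals $-f(a)$ for $x$ near $0$. So $z_f$ is a $1$-cocycle with values in $C_c(k_v,M)$, for the untwisted action.

\begin{lemma}\label{lemloc}
{\rm(i)} Let $v\in S$, and let $\mathcal I$ be an ideal of $\Lambda[G]$ which contains $\rho_v(a)-1$ for all $a$. Then $z_v$ is cohomologous in $C_c(k_v,\Lambda[G])$ to a cocycle $z'_v$ with values in $C_c(k_v,\mathcal I)$. Modulo $\mathcal I^2$ we have $z_v'=z_f$, where $f=\rho_v-1$.

{\rm(ii)} If $v\notin S$ splits completely in $K$, then $z_v$ is cohomologous to $z_{\ord_v}$.
\end{lemma}

\begin{proof}
(i) Subtract the coboundary of $1_{\cO_v}$ from $z_v$. On $k_v^\times$, the result is
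$$z'_v(a)=(\rho_v-\rho_v(a))1_{a\cO_v}-(\rho_v-1)1_{\cO_v},$$
and this has the stated properties.

(ii) Both cocycles vanish on $\cO_v^\times$. At a uniformizer $\varpi$, we have $z_v(\varpi)=-1_{\cO_v}$ and $z_{\ord_v}(\varpi)=-1_{\varpi\cO_v}$. So they differ by the coboundary of $1_{\cO_v}$.
\end{proof}

\section{The proof of the main theorem}\label{secpr}

\begin{proof}[Proof of Theorem \ref{mainthm}]
(i) The first assertion is clear from the definition. If $v\notin S$, then
$$\rho_v\cdot1_{a\cO_v^\times}=\rho_v(a)1_{a\cO_v}-\Fr_v^{-1}\rho_v(a\varpi)1_{a\varpi\cO_v}.$$
Hence $\Delta_{K,S\cup\{v\}}=\Delta_{K,S}-\Fr_v^{-1}\Delta_{K,S}\circ[v]$. The second assertion follows, since $[v]$ fixes $\omega$.

(ii) Here $\omega$ is, up to sign, the $1$-cycle given by $\ell$ and the unit ideal. The map $\Delta_{K,S}$ sends the unit ideal to $\sum_\sigma\varphi_\sigma\otimes\sigma^{-1}$, where $\varphi_\sigma$ is attached as in Proposition \ref{propQ} to the fibre of $(\bbZ/N\bbZ)^\times\to G$ over $\sigma$. This fibre is stable under $-1$ and $\ell$, because $(K,S)$ is admissible. So the assertion follows from Proposition \ref{propQ}.

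(iii) Take $V=S$ in (\ref{eqtheta}). The cocycle $z_{v_0}$ has values in $C_c(k_{v_0}^\times,\Lambda[G])$, and a product of such a function with any functions at the other primes vanishes at $0$. So we may replace $z_{v_1},\ldots,z_{v_s}$ by the cocycles $z'_{v_j}$ of Lemma \ref{lemloc} (i), with $\mathcal I=I$. This shows that $\theta_{K,S}\in W\otimes I^s$.

Now reduce the coefficients to $M=I^s/I^{s+1}$, on which $G$ acts trivially. Then $z_{v_0}$ becomes $c_{v_0}$, and
$$\theta_{K,S}=\pm\Eis(c_{v_0}\cap\eta)\quad\text{in }W\otimes M,$$
where
$$\eta=(z'_{v_1}\cup\cdots\cup z'_{v_s})\cap\xi_S\in H_{2n}(k^\times,C_c(\bbA^{\{v_0\}},M)).$$
Up to sign, cap product with $c_{v_0}$ is the connecting homomorphism of
$$0\to C_c(k_{v_0}^\times\times\bbA^{\{v_0\}},M)\to C_c(\bbA,M)\to C_c(\bbA^{\{v_0\}},M)\to0 .$$
This sequence maps to the tensor product of (\ref{eqS}) with $M$, by evaluation at $0$ on the last term. Hence
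$$\theta_{K,S}=\pm(\Eis\circ\partial)(\eta(0)).$$

The value of $z'_{v_j}$ at $0$ is $-(\rho_{v_j}-1)$. The value of $\xi_S$ at $0$ is $|\Pic(\cO_S[1/\ell])|$ times a generator of $H_{2n+s}(\Gamma_S,\bbZ)$. By Proposition \ref{propeuler} and Lemma \ref{lemgrp} (iii), $\theta_{K,S}$ is therefore $\pm|\Pic(\cO_S[1/\ell])|$ times the determinant of
$$\ord_1,\ldots,\ord_n,\quad\kappa_1,\ldots,\kappa_n,\quad\rho_{v_1}-1,\ldots,\rho_{v_s}-1$$
on a basis of $\Gamma_S$.

Finally, consider the exact sequence
$$0\to\cO_S^\times/\{\pm1\}\to\Gamma_S\xrightarrow{(\ord_i)}\bbZ^n\to\Pic(\cO_S)\to\Pic(\cO_S[1/\ell])\to0 .$$
It shows that $u_1,\ldots,u_{n+s}$ extends to a basis of $\Gamma_S$. For such a basis the matrix is block triangular, and its determinant is $\pm R_{K,S}$ times the index of the image of $\Gamma_S$ in $\bbZ^n$. This index is $h_S/|\Pic(\cO_S[1/\ell])|$. None of the signs depends on $K$, so (iii) is proved.
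\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMRS}]
Choose $v_0\in S\setminus V$. The class $\xi_V$ is defined with coefficients in the functions which vanish when the coordinate at $v_0$ is zero. So in (\ref{eqtheta}) we may use arbitrary classes with coefficients in functions on $k_v$, for $v\in V$. Let $f_v:k_v^\times\to k_v^\times\otimes\Lambda$ be the natural map, and put
$$\theta^V_{K,S}=\Eis\Big(\big(\textstyle\bigcup_{v\in V}z_{f_v}\big)\cap\xi_V\Big).$$

The class $\xi_V$ is the same for $(K,S)$ and for $(K,S\setminus V)$. So Lemma \ref{lemloc} (ii) and (\ref{eqtheta}), applied to the latter pair, give $\ord_V(\theta_{K,S}^V)=\theta_{K,S\setminus V}$.

Next apply (\ref{eqtheta}) to $(L,S)$. The primes in $V$ split in $K$, so Lemma \ref{lemloc} (i) applies with $\mathcal I=I_{L/K}$. This gives $\theta_{L,S}\in W\otimes I_{L/K}^t$. The group $\Gal(L/k)$ acts on $I_{L/K}^t/I_{L/K}^{t+1}$ through $G$. With these coefficients, the class $\xi_V$ for $L$ may therefore be replaced by the one for $K$, and $z'_v$ becomes the image of $z_{f_v}$ under $\rho_{L,v}-1$. This gives the second formula.
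\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcong}]
Put $H=\Gal(k/k')$ and $G'=\Gal(K'/k')$. As a map to $G'$, we have $\rho=\rho'\circ\Norm_{k/k'}$. So $\rho$ is invariant under $H$, and its restriction to $\bbI'$ is $(\rho')^p$.

\textbf{Step 1.} We write $\theta_{K,S}$ as an integral over a manifold.

Choose an $H$-stable compact open subgroup $U=U_S\times\prod_{v\notin S}\cO_v^\times$ of $\bbI$ such that
$$H^1(H,U)=0,\qquad-1\notin U,\qquad\rho(U)=1,\qquad\rho'(U^H)=1 .$$
This is possible. Outside $S$ the extension $k/k'$ is unramified. For $U_S$ we can take the exponential of a sufficiently small lattice in $k_S$ spanned by a normal basis.

Let $k^\times$ act on $E=(\bbR^n/\bbR(1,\ldots,1))\times\bbR^n$ by translation, through the logarithms at the real places and the valuations $\ord_i$. It acts freely on $E\times\bbI/U$, and by Dirichlet's theorem
$$\mathcal Y=k^\times\backslash(E\times\bbI/U)$$
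is a finite union of tori of dimension $2n-1$. The class $\omega$ gives an orientation of $E$, and hence of $\mathcal Y$. The group $H$ acts on $\mathcal Y$, and it preserves the orientation because $p$ is odd.

Define a map $\Delta_U:\bbF_p[\bbI/U]\to\cS_0\otimes\bbF_p[G']$ by sending $aU$ to $\rho(a)$ times the characteristic function of $a(U_S\times\prod_{v\notin S}\cO_v)$. It is equivariant for $k^\times\rtimes H$. Composing with $\Eis$, we get an equivariant class
$$\chi\in H^{2n-1}_H(\mathcal Y,W\otimes\bbF_p[G']).$$
The map $\Delta_{K,S}$ is the composite of $\Delta_U$ with summation over the fibres of $\bbI/U\to J$. This summation sends $\omega$ to twice the fundamental class of $\mathcal Y$, the factor $2$ coming from $\{\pm1\}$. Hence $\theta_{K,S}=2\int_{\mathcal Y}\chi$. In the same way, using $U^H$, we have $\theta_{K',S'}=2\int_{\mathcal Y'}\chi'$.

\textbf{Step 2.} We determine the fixed points.

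Since $k^\times$ acts freely, Hilbert's Theorem 90 shows that every fixed point of $\mathcal Y$ lifts to a fixed point of $E\times\bbI/U$. The lift is unique up to $k'^\times$. We have $E^H=E'$, and $(\bbI/U)^H=\bbI'/U^H$ because $H^1(H,U)=0$. So $\mathcal Y^H=\mathcal Y'$.

The normal bundle is constant, with fibre $E/E^H$. The real places and the primes above $\ell$ split in $k/k'$. So this fibre is the real representation underlying $n'$ copies of the sum of the non-trivial complex characters of $H$. Its Euler class is $\pm\beta^{n'}$.

\textbf{Step 3.} We localize.

For an action of a group of odd prime order $p$ on a closed oriented manifold, the integral of an equivariant class modulo $p$ equals the integral, over the fixed set, of its restriction divided by the Euler class of the normal bundle (see \cite{AP}). Here the division takes place after inverting $\beta$.

Each component of $\mathcal Y'$ is a torus whose fundamental group $k'^\times\cap U$ has rank $2n'-1$. For $a\in\bbI'$, the restriction of $\Delta_U(aU)$ to $\bbA'$ is the image of $\Delta'_{U^H}(aU^H)$ under the map $\Phi:\sigma\mapsto\sigma^p$ on $G'$. So Proposition \ref{propfix} gives
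$$\chi|_{\mathcal Y'}=\pm\Phi(\chi')\times\beta^{n'}.$$
Hence $\theta_{K,S}=\pm\Phi(\theta_{K',S'})$, under the identification $w\mapsto w^{\otimes p}$ of $W'$ with $W$. This is the required formula.
\end{proof}

\end{document}
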